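\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Tp}{\mathcal{T}}
\newcommand{\Rp}{\mathcal{R}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sd}{\mathsf{c}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Optimal regularity for semiclassical Hartree equation]{Optimal regularity in the semiclassical analysis of the Hartree equation}
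\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the regularity required for supercritical WKB analysis of the Hartree equation with kernel $\lambda|x|^{-\gamma}$, in every dimension $n$, for all $0<\gamma<n$ and both signs of $\lambda$. If $\gamma\le n-2$ or $\lambda>0$, uniform WKB bounds hold for amplitudes in $H^s$ exactly when $s>\gamma/2+1$, or $s=\gamma/2+1$ and $\gamma<n-2$. For $n\ge2$, the WKB approximation needs no further derivative, and is valid as long as the limit system has a regular solution. In the remaining case, the threshold is the Gevrey class of order $2/(\gamma+2-n)$.
\end{abstract}
\maketitle

\section{Introduction}

Let $n\ge1$, $0<\gamma<n$ and $\lambda\in\R\setminus\{0\}$. We study the behavior as $\eps\to0$ of the solution to the Hartree equation on $\R^n$,
\begin{equation}\label{eq:H}
i\eps\partial_tu^\eps+\frac{\eps^2}{2}\Delta u^\eps=V[|u^\eps|^2]u^\eps,\qquad V[\rho]=\lambda|x|^{-\gamma}*\rho,
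\end{equation}
issued from the oscillatory data
\begin{equation}\label{eq:data}
u^\eps(0,x)=a_0^\eps(x)e^{i\phi_0(x)/\eps}.
\end{equation}
Our question is how smooth $a_0^\eps$ and $\phi_0$ must be for $u^\eps$ to keep this form.

For local nonlinearities, WKB analysis in this regime was justified by G\'erard \cite{Gerard} for analytic data and by Grenier \cite{Grenier} for Sobolev data. Grenier's method was adapted to the Schr\"odinger--Poisson system by Alazard and Carles \cite{AC}, and to \eqref{eq:H} by Carles and Masaki \cite{CM}, whose paper is our starting point. They assume $n\ge3$ and $\max(n/2-2,0)<\gamma\le n-2$. They obtain the WKB form on a time interval independent of $\eps$ for amplitudes in $H^s$ with $s>n/2+1$, and an expansion with $N$ terms for $s>n/2+2N+1$. Masaki later treated focal points \cite{Ma1}, slowly decaying phases and large times \cite{Ma2}, and the two-dimensional Poisson equation \cite{Ma3}, again in Sobolev spaces of high order. A multiphase approach for mixed states is developed in \cite{BEH}.

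For $\gamma>n-2$, the limit system is the pressureless Euler--Riesz system. Choi and Jeong \cite{CJ} solved it when $\lambda>0$, for positive densities with more than $n/2+2$ derivatives, and pointed out its linear instability when $\lambda<0$. Chi, Shou and Xu \cite{CSX} used critical Besov spaces for the damped system near a constant density.
\smallbreak

We show that the relevant Sobolev exponent does not depend on the dimension. Set
\[
s_*=\frac\gamma2+1,\qquad \nu=s_*-\frac n2,\qquad p=\frac{2n}{n-\gamma},\qquad
r=\begin{cases}2&\text{if }\gamma<n-2,\\ 1&\text{if }\gamma\ge n-2.\end{cases}
\]
For $\theta\ge0$, amplitudes and velocities are measured in the Besov spaces
\[
X^\theta=B^{s_*+\theta}_{2,r}(\R^n),\qquad Y^\theta=\dot B^{n/2}_{2,1}(\R^n)\cap\dot B^{n/2+1+\theta}_{2,1}(\R^n).
\]
Thus $X^\theta=H^{s_*+\theta}$ if $\gamma<n-2$, and $H^s\subset X^0$ for $s>s_*$ in all cases. Elements of $Y^0$ are Lipschitz and tend to zero at infinity.

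\begin{assumption}\label{as:ex}
Either $\gamma\le n-2$, or $\lambda>0$. For some $\theta\ge0$:\\
$\bullet$ The family $(a_0^\eps)_{0<\eps\le1}$ is bounded in $X^\theta$.\\
$\bullet$ The phase $\phi_0$ is real-valued, and $\nabla\phi_0\in Y^\theta$.
\end{assumption}

\begin{theorem}\label{th:ex}
Under Assumption~\ref{as:ex}, there is $T>0$ such that for all $\eps\in]0,1]$, \eqref{eq:H}--\eqref{eq:data} has a unique solution $u^\eps\in C([0,T];L^2\cap L^p)$. It has the form $u^\eps=a^\eps e^{i\phi^\eps/\eps}$, where $\phi^\eps$ is real-valued and
\[
(a^\eps,\nabla\phi^\eps)\ \text{ is bounded in }\ C([0,T];X^\theta\times Y^\theta).
\]
One can take $T^{-1}=C(n,\gamma,\lambda)\sup_\eps\big(\|a_0^\eps\|_{\dot B^{s_*}_{2,r}}+\|\nabla\phi_0\|_{\dot B^{n/2+1}_{2,1}}\big)$.
\end{theorem}

\begin{assumption}\label{as:exp}
Let $N\ge1$. Assumption~\ref{as:ex} holds with $\theta\ge2N-2$ if $n\ge2$, and with $\theta\ge 2N-3/2$ if $n=1$. In addition, for some $a_0,\dots,a_N\in X^\theta$,
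\[
a_0^\eps=a_0+\eps a_1+\dots+\eps^Na_N+o(\eps^N)\quad\text{in }X^\theta .
\]
\end{assumption}

Let $(b_0,\varphi_0)$ be the solution with data $(a_0,\phi_0)$ of the limit system
\begin{equation}\label{eq:lim}
\partial_tb_0+\nabla\varphi_0\cdot\nabla b_0+\tfrac12b_0\Delta\varphi_0=0,\qquad
\partial_t\varphi_0+\tfrac12|\nabla\varphi_0|^2+V[|b_0|^2]=0,
\end{equation}
and let $T^*\in]0,\infty]$ be the lifespan of $(b_0,\nabla\varphi_0)$ in $X^0\times Y^0$.

\begin{theorem}\label{th:exp}
Under Assumption~\ref{as:exp}, let $T<T^*$. For $\eps$ small, the solution of Theorem~\ref{th:ex} extends to $[0,T]$. There exist $b_j\in C([0,T];X^{\theta-2j})$, $0\le j<N$, and real-valued $\varphi_j\in C([0,T];L^\infty)$, $1\le j\le N$, such that
\begin{align*}
a^\eps&=b_0+\eps b_1+\dots+\eps^{N-1}b_{N-1}+o(\eps^{N-1})&&\text{in }C([0,T];X^{\theta-2N+2}),\\
\phi^\eps-\varphi_0&=\eps\varphi_1+\dots+\eps^N\varphi_N+o(\eps^N)&&\text{in }C([0,T];L^\infty).
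\end{align*}
\end{theorem}

\begin{corollary}\label{cor:wkb}
In the setting of Theorem~\ref{th:exp}, there exist $\beta_0=b_0e^{i\varphi_1}$ and $\beta_1,\dots,\beta_{N-1}$, independent of $\eps$, such that
\[
u^\eps=e^{i\varphi_0/\eps}\big(\beta_0+\eps\beta_1+\dots+\eps^{N-1}\beta_{N-1}+o(\eps^{N-1})\big)
\]
in $C([0,T];L^q)$, whenever $X^{\theta-2N+2}\subset L^q$. This includes $2\le q\le p$, and $q=\infty$ if $\gamma\ge n-2$.
\end{corollary}

\begin{remark}
The assumptions of \cite{CM} imply ours, with $\theta=2N-2$. The regularity asked of the amplitude drops from more than $n/2+2N+1$ to $\gamma/2+2N-1$. For the Schr\"odinger--Poisson system in $\R^3$, the leading order approximation now holds in $L^2\cap L^\infty$ for amplitudes in $B^{3/2}_{2,1}$, instead of $H^s$ with $s>9/2$.
\end{remark}

The exponent $s_*$ cannot be lowered, even for small data without initial phase, and however $u^\eps$ is split into amplitude and phase. The endpoint can also be decided.

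\begin{theorem}\label{th:opt}
Assume $\gamma\le n-2$ or $\lambda>0$, and let $s>0$. The following are equivalent.
\begin{itemize}
\item[(a)] There exist $\delta,T,M>0$ such that for all $a_0\in\mathcal S(\R^n)$ with $\|a_0\|_{H^s}\le\delta$, and all $\eps\in]0,1]$, \eqref{eq:H} has a solution $u^\eps\in C([0,T];L^2\cap L^p)$ with $u^\eps(0)=a_0$, of the form $a^\eps e^{i\phi^\eps/\eps}$ with $\phi^\eps$ real-valued and
\[
\|a^\eps(t)\|_{H^s}+\|\nabla^2\phi^\eps(t)\|_{L^\infty}\le M,\qquad 0\le t\le T.
\]
\item[(b)] Either $s>s_*$, or $s=s_*$ and $\gamma<n-2$.
\end{itemize}
\end{theorem}

There remains the case $\lambda<0$, $\gamma>n-2$, in which $0<\nu<1$. For $\mu,\varrho>0$, let $G^\mu_\varrho$ be the Gevrey space with norm $\|e^{\varrho\jb D^\mu}f\|_{L^2}$.

\begin{theorem}\label{th:gev}
Assume $\lambda<0$ and $\gamma>n-2$, and let $\varrho>0$.
\begin{itemize}
\item[(i)] If $(a_0^\eps,\nabla\phi_0)$ is bounded in $G^\nu_\varrho$, there is $T>0$ independent of $\eps$ such that $u^\eps=a^\eps e^{i\phi^\eps/\eps}$ exists on $[0,T]$, with $(a^\eps,\nabla\phi^\eps)$ bounded in $C([0,T];G^\nu_{\varrho/8})$. If $a_0^\eps$ has an expansion up to $o(\eps^N)$ in $G^\nu_\varrho$, the expansion of Corollary~\ref{cor:wkb} holds in $C([0,T];L^2\cap L^\infty)$.
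\item[(ii)] Let $0<\mu<\nu$ and $k>n/2+2$. There are no $\delta,T,M>0$ with the following property: for all $a_0,\phi_0\in\mathcal S(\R^n)$ with $\phi_0$ real-valued and $\|(a_0,\nabla\phi_0)\|_{G^\mu_\varrho}\le\delta$, and all $\eps\in]0,1]$, \eqref{eq:H} has a solution $a^\eps e^{i\phi^\eps/\eps}$ with data $a_0e^{i\phi_0/\eps}$, $\phi^\eps$ real-valued, and $\|(a^\eps,\nabla\phi^\eps)\|_{C([0,T];H^k)}\le M$.
\end{itemize}
\end{theorem}

Part (i) rests on Gevrey estimates of the kind introduced by Ginibre and Velo \cite{GV} for a similar system in long range scattering. It is included to show that the exponent in (ii) is sharp. Our optimality statements concern the uniform WKB bounds. We do not claim that the regularity in Assumption~\ref{as:exp} is optimal when $N\ge2$ or $n=1$.
\smallbreak

Section~\ref{sec:strat} describes the method, and \S\ref{sec:prel} contains the bilinear and energy estimates. Theorem~\ref{th:ex} is proved in \S\ref{sec:ex}, Theorem~\ref{th:exp} and Corollary~\ref{cor:wkb} in \S\ref{sec:exp}, Theorem~\ref{th:opt} in \S\ref{sec:opt}, and Theorem~\ref{th:gev} in \S\ref{sec:gev}.

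\section{General strategy}\label{sec:strat}

As observed in \cite{Grenier}, $ae^{i\phi/\eps}$ solves \eqref{eq:H} as soon as
\begin{equation}\label{eq:gre}
\partial_ta+\nabla\phi\cdot\nabla a+\tfrac12a\Delta\phi=\tfrac{i\eps}2\Delta a,\qquad
\partial_t\phi+\tfrac12|\nabla\phi|^2+V[|a|^2]=0.
\end{equation}
Put $\alpha=n-\gamma=2-2\nu$. Then $V[\rho]=\kappa|D|^{-\alpha}\rho$, where $\kappa$ has the sign of $\lambda$. Throughout, $U=(a,v)$ and $W=(b,w)$ denote pairs made of a complex function and a real vector field. Define $\A W=(\frac i2\Delta b,0)$, and the symmetric $\R$-bilinear maps
\begin{gather*}
Q(U,W)=\begin{pmatrix}v\cdot\nabla b+w\cdot\nabla a+\frac12b\dv v+\frac12a\dv w\\[2pt]
v\cdot\nabla w+w\cdot\nabla v+2\kappa\nabla|D|^{-\alpha}\Re(\bar ab)\end{pmatrix},\\
\Phi(U,W)=v\cdot w+2V[\Re(\bar ab)].
\end{gather*}
We shall solve
\begin{equation}\label{eq:sys}
\partial_tU+\tfrac12Q(U,U)=\eps\A U
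\end{equation}
with $v$ curl-free and $v(0)=\nabla\phi_0$, and then set
\begin{equation}\label{eq:phi}
\phi(t)=\phi_0-\frac12\int_0^t\Phi(U,U)\,d\tau .
\end{equation}
Since $\partial_t(\nabla\phi-v)=0$, this gives a solution of \eqref{eq:gre}. The potential is controlled by Hardy's inequality,
\begin{equation}\label{eq:hardy}
\|V[\bar ab]\|_{L^\infty}\le C\|a\|_{\dot H^{\gamma/2}}\|b\|_{\dot H^{\gamma/2}} .
\end{equation}
Differences of solutions obey linear equations, because
\begin{equation}\label{eq:diff}
Q(U,U)-Q(U',U')=Q(U+U',U-U').
\end{equation}

The exponent $s_*$ comes from a symmetry. For $\eps=0$, \eqref{eq:sys} is invariant under
\begin{equation}\label{eq:scal}
(a,v)\mapsto\big(\tau^{-1}\ell^\nu a,\ \tau^{-1}\ell v\big)(t/\tau,x/\ell),\qquad \tau,\ell>0.
\end{equation}
This multiplies times by $\tau$, $\|\nabla v\|_{L^\infty}$ by $\tau^{-1}$, and $\|a\|_{\dot H^s}$ by $\tau^{-1}\ell^{s_*-s}$.

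At regularity $s_*$ the amplitude need not be Lipschitz, nor even bounded. This is compensated by measuring $v$ with $\alpha/2$ more derivatives than $a$. The coupling terms are then bounded if $\gamma\le n-2$, and they cancel if $\lambda>0$. For $n\ge2$, the first corrector of the amplitude has only $s_*-2$ derivatives, a negative number if $\gamma<2$. The point is that the linearized system can still be solved at this level, which is exactly the one that controls the phase in $L^\infty$.
\smallbreak

Uniqueness for \eqref{eq:H} can be settled at once. The Hardy--Littlewood--Sobolev inequality gives $\|V[fg]h\|_{L^2}\le C\|f\|_{L^2}\|g\|_{L^p}\|h\|_{L^p}$. Let $u,u'\in C([0,T];L^2\cap L^p)$ be solutions with the same data, where $V[|u|^2]$ is bounded, as it is for the solutions we construct. Then
\[
V[|u|^2]u-V[|u'|^2]u'=V[|u|^2](u-u')+V[|u|^2-|u'|^2]u'
\]
is bounded in $L^2$ by $C\|u-u'\|_{L^2}$. Duhamel's formula and Gronwall's lemma give $u=u'$.

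\section{Preliminary estimates}\label{sec:prel}

In \S\S\ref{sec:prel}--\ref{sec:opt} we assume $\gamma\le n-2$ or $\lambda>0$.

\subsection{Norms}
Let $(P_j)_{j\in\mathbb Z}$ be the homogeneous Littlewood--Paley projectors of \cite[Ch.~2]{BCD}, and let $S_j=\sum_{k\le j-2}P_k$ be the corresponding low frequency cut-off. The product $S_kf\,P_kg$ has its spectrum in an annulus of size $2^k$, and is annihilated by $P_j$ if $|j-k|>4$. If $|k-l|\le1$, then $P_kf\,P_lg$ is annihilated by $P_j$ for $j>k+4$.

Let $\theta_*=-2$ if $n\ge2$, and $\theta_*=-3/2$ if $n=1$. A \emph{weight} is a positive sequence $\omega$ with $2^{\theta_*}\le\omega_{j+1}/\omega_j\le C_0$ for some $C_0$. Constants depend on $\omega$ only through $C_0$. Set
\begin{gather*}
\sa_j(W)=2^{js_*}\|P_jb\|_{L^2},\qquad \sv_j(W)=2^{j(n/2+1)}\|P_jw\|_{L^2},\\
\|W\|_\omega=\|\omega_j\sa_j(W)\|_{\ell^r}+\|\omega_j\sv_j(W)\|_{\ell^1}.
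\end{gather*}
We write $|W|$ for the critical norm, given by $\omega\equiv1$. For $\theta\ge\theta_*$, we write $\|W\|_\theta$ for the norm given by
\[
\omega_j^\theta=2^{j\theta}\quad(j\ge0),\qquad \omega_j^\theta=2^{-j}\quad(j\le0),
\]
and $E^\theta$ for the Banach space of those $W=\sum P_jW$ for which it is finite. At low frequency, this norm measures $b$ in $\dot B^{\gamma/2}_{2,r}\subset\dot H^{\gamma/2}$ and $w$ in $\dot B^{n/2}_{2,1}\subset L^\infty$. For $\theta\ge0$, $X^\theta\times Y^\theta$ consists of the $W\in E^\theta$ with $b\in L^2$. The operator $\A$ maps $E^{\theta+2}$ to $E^\theta$. We abbreviate $C([0,T];E)$ to $C_TE$, and likewise for $L^1$.

Since $r<\infty$, a compact subset of $E^\theta$ has uniformly small tails. It is therefore bounded for $\|\cdot\|_{\eta\omega^\theta}$, for some sequence $\eta$ such that
\begin{equation}\label{eq:eta}
\eta_j\ge1,\qquad \eta_j\to\infty\ \text{ as }|j|\to\infty,\qquad 2^{-1/2}\le\eta_{j+1}/\eta_j\le2^{1/2}.
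\end{equation}
Conversely, a family which is bounded for $\|\cdot\|_{\eta\omega^\theta}$ and converges in $E^{\theta_*}$ converges in $E^\theta$.

\subsection{Bilinear estimates}
Bony's decomposition reads
\[
Q(U,W)=\Tp_UW+\Tp_WU+\Rp(U,W),
\]
with $\Tp_UW=\sum_kQ(S_kU,P_kW)$ and $\Rp(U,W)=\sum_{|k-l|\le1}Q(P_kU,P_lW)$. It defines $Q$ when $W$ is rough.

\begin{lemma}\label{lem:bil}
Let $\omega$ be a weight, and $\omega_j'=2^j\omega_j$. Then
\begin{align}
\|\Rp(U,W)\|_\omega&\le C|U|\,\|W\|_\omega,\label{eq:R}\\
\|\Tp_WU\|_\omega&\le C\|W\|_{-1}\|U\|_{\omega'},\label{eq:T1}\\
\|\Tp_WU\|_\omega&\le C|U|\,\|W\|_\omega\qquad\text{if }\omega_{j+1}\le\omega_j/2\text{ for all }j.\label{eq:T2}
\end{align}
\end{lemma}

\begin{proof}
Let $F=Q(P_kU,P_lW)$, with $|k-l|\le1$ and $j\le k+4$. Estimate the products in $L^1$, and use Bernstein's inequality:
\begin{align*}
\sa_j(F)&\le C2^{(j-k)(s_*+n/2)}\big(\sv_k(U)\sa_l(W)+\sa_k(U)\sv_l(W)\big),\\
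\sv_j(F)&\le C2^{(j-k)(n+1)}\sv_k(U)\sv_l(W)+C2^{(j-k)(\gamma+2)}\sa_k(U)\sa_l(W).
\end{align*}
The exponents $s_*+n/2$, $n+1$ and $\gamma+2$ all exceed $|\theta_*|$, while $\omega_j\le C2^{(k-j)|\theta_*|}\omega_l$. As $r\le2$, the product of two sequences in $\ell^r$ belongs to $\ell^1$. Young's inequality gives \eqref{eq:R}.

Next, put $\tilde\sv_k=\sum_{l\le k}2^{k-l}\sv_l(W)$ and $\tilde\sa_k=\sum_{l\le k}2^{(k-l)\nu}\sa_l(W)$. For $m=0,1$, Bernstein's inequality gives
\[
\|\nabla^mS_kw\|_{L^\infty}\le C2^{k(m-1)}\tilde\sv_k,\qquad \|\nabla^mS_kb\|_{L^\infty}\le C2^{k(m-\nu)}\tilde\sa_k.
\]
So for $F=Q(S_kW,P_kU)$ and $|j-k|\le4$, since $\alpha=2-2\nu$,
\[
\sa_j(F)\le C\big(\tilde\sv_k\sa_k(U)+\tilde\sa_k\sv_k(U)\big),\qquad
\sv_j(F)\le C\big(\tilde\sv_k\sv_k(U)+\tilde\sa_k\sa_k(U)\big).
\]
If $\omega_{j+1}\le\omega_j/2$, then $\omega_k\le2^{l-k}\omega_l$ for $l\le k$. Since $\nu<1$, we infer
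\[
\|\omega_k\tilde\sv_k\|_{\ell^\infty}+\|\omega_k\tilde\sa_k\|_{\ell^r}\le C\|W\|_\omega ,
\]
which proves \eqref{eq:T2}. The same bound for the weight $2^{-k}$ proves \eqref{eq:T1}.
\end{proof}

For $\theta\ge\theta_*$, put $\theta^+=\max(\theta+1,0)$. The lemma implies
\begin{align}
\|Q(U,W)\|_\theta&\le C\|U\|_{\theta^+}\|W\|_{\theta+1},\label{eq:prod}\\
\|\Tp_WU+\Rp(U,W)\|_\theta&\le C\|U\|_{\theta^+}\|W\|_\theta.\label{eq:pert}
\end{align}
For \eqref{eq:pert}, use \eqref{eq:T2} if $\theta\le-1$ and \eqref{eq:T1} otherwise.

\subsection{Energy estimate}
Let $\Pi_m$ be the orthogonal projection on the frequencies $1/m\le|\xi|\le m$.

\begin{lemma}\label{lem:en}
Let $\eps\in[0,1]$, $U\in C_TE^0$, and let $\Pi$ be the identity or some $\Pi_m$. Suppose that $W=\Pi W$ solves
\begin{equation}\label{eq:para}
\partial_tW+\Pi\Tp_UW=\eps\A W+F,
\end{equation}
with $\|W\|_\omega$ bounded. Then
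\[
\|W(t)\|_\omega\le C\|W(0)\|_\omega+C\int_0^t\big(|U|\,\|W\|_\omega+\|F\|_\omega\big)d\tau.
\]
On the left, each of $\sa_j(W(t))$, $\sv_j(W(t))$ may be replaced by its supremum over $[0,t]$.
\end{lemma}

\begin{proof}
Let $M_j=M(2^{-j}D)$, where $M$ is smooth with the same support as the symbol of $P_0$. Taylor's formula gives the usual commutator bound (see \cite[Lemma~2.97]{BCD}):
\[
\Big\|M_j\sum_kS_kh\,P_kz-S_jh\,M_jz\Big\|_{L^2}\le C2^{-j}\sum_{l\le j+4}\|\nabla P_lh\|_{L^\infty}\sum_{|k-j|\le4}\|P_kz\|_{L^2}.
\]
For $h=v$, the sum over $l$ is at most $C|U|$. For $h=a$, it is at most $C2^{j(1-\nu)}\sd_j$, where
\[
\sd_j=\sum_{l\le j+4}2^{(l-j)(1-\nu)}\sa_l(U),\qquad \|\sd\|_{\ell^r}\le C|U|.
\]
These sums also control $\nabla S_kv$ and $\nabla S_ka$ for $|k-j|\le 4$.

Fix $j$, and put $f=P_jb$, $g=|D|^{\alpha/2}P_jw$. Then $2^{js_*}\|g\|_{L^2}$ is comparable to $\sv_j(W)$. If $\Pi$ is the identity, we obtain
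\begin{equation}\label{eq:block}
\begin{aligned}
\partial_tf+S_jv\cdot\nabla f+\tfrac12S_ja\,\dv|D|^{-\alpha/2}g&=\tfrac{i\eps}2\Delta f+f_1,\\
\partial_tg+S_jv\cdot\nabla g+2\kappa\nabla|D|^{-\alpha/2}\Re\big(\overline{S_ja}\,f\big)&=g_1.
\end{aligned}
\end{equation}
Here $f_1$ and $g_1$ collect $F$, the commutators, and the terms of $\Tp_UW$ in which a derivative falls on $U$. With $\sa_j^*=\sum_{|k-j|\le4}\sa_k(W)$, and $\sv^*_j$ defined similarly,
\begin{equation}\label{eq:err}
\begin{aligned}
2^{js_*}\|f_1\|_{L^2}&\le C\big(|U|\sa_j^*+\sd_j\sv_j^*+\sa_j(F)\big),\\
2^{js_*}\|g_1\|_{L^2}&\le C\big(|U|\sv_j^*+\sd_j\sa_j^*+\sv_j(F)\big).
\end{aligned}
\end{equation}
We take the real $L^2$ scalar product of \eqref{eq:block} with $f$ and $g$. A projection $\Pi_m$ disappears at this stage. The term $i\Delta f$ does not contribute, and the transport terms are bounded by $C|U|\,\|f\|_{L^2}^2$ and $C|U|\,\|g\|_{L^2}^2$. Only the two coupling terms are left.

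If $\gamma\le n-2$, that is $\nu\le0$, we have $\|S_ja\|_{L^\infty}\le C2^{-j\nu}\sd_j'$, where $\sd'_j=\sum_{l\le j}2^{(j-l)\nu}\sa_l(U)$. The coupling terms then obey \eqref{eq:err} with $\sd'$ in place of $\sd$. The sequence $\sd'$ is bounded by $C|U|$ in $\ell^2$ if $\nu<0$, and in $\ell^\infty$ if $\nu=0$. In both cases $\sum_j\omega_j\sd_j'\sa_j^*\le C|U|\,\|W\|_\omega$. We estimate $\|f\|_{L^2}$ and $\|g\|_{L^2}$ separately, multiply by $2^{js_*}\omega_j$, and sum in $\ell^r$ and $\ell^1$ respectively.

If $\gamma>n-2$, then $\kappa>0$ and $r=1$. We use the energy $\|f\|_{L^2}^2+\frac1{4\kappa}\|g\|_{L^2}^2$. With the real function $h=\dv|D|^{-\alpha/2}g$, the coupling terms contribute
\[
\frac12\int h\,\Re\big(S_ja\,\bar f\big)-\frac12\int h\,\Re\big(\overline{S_ja}\,f\big)=0.
\]
We multiply the square root of the energy by $2^{js_*}\omega_j$, and sum in $\ell^1$.
\end{proof}

\begin{remark}\label{rem:l2}
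Estimate \eqref{eq:R} and Lemma~\ref{lem:en} remain true if both sums in $\|\cdot\|_\omega$ are taken in $\ell^2$, with $|U|$ unchanged. The proofs are the same, and use only the boundedness of the sequences built from $U$.
\end{remark}

\begin{proposition}\label{prop:lin}
Let $\theta\ge\theta_*$, $\eps\in[0,1]$, $U\in C_TE^{\theta^+}$, $W_0\in E^\theta$ and $F\in L^1_TE^\theta$. The problem
\[
\partial_tW+Q(U,W)=\eps\A W+F,\qquad W(0)=W_0,
\]
has a unique solution in $C_TE^\theta$, and
\begin{equation}\label{eq:lin}
\|W\|_{C_TE^\theta}\le C\big(\|W_0\|_\theta+\|F\|_{L^1_TE^\theta}\big),
\end{equation}
where $C$ depends on bounds for $T$ and $\|U\|_{C_TE^{\theta^+}}$, but not on $\eps$.

Suppose that $(U^\eps,W_0^\eps,F^\eps)\to(U,W_0,F)$ in $C_TE^{\theta+2}\times E^\theta\times L^1_TE^\theta$ as $\eps\to0$. Then the corresponding solutions $W^\eps$ converge in $C_TE^\theta$ to the solution $W$ with $\eps=0$.
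\end{proposition}

\begin{proof}
Lemma~\ref{lem:en}, \eqref{eq:pert} and Gronwall's lemma give \eqref{eq:lin}, hence uniqueness. For existence, solve \eqref{eq:para} with $\Pi=\Pi_m$ and projected data and source; this is an ordinary differential equation. Since $P_j\Tp_UW$ involves finitely many blocks of $W$, we may pass to the weak limit as $m\to\infty$. Each block of the limit is continuous in time, so the limit belongs to $C_TE^\theta$ by the last assertion of Lemma~\ref{lem:en}. The operator in \eqref{eq:pert} is then added by Picard iteration.

For the convergence, \eqref{eq:lin} and density allow us to assume $W_0^\eps=W_0\in E^{\theta+1}$ and $F^\eps=F\in L^1_TE^{\theta+1}$. Then $W\in C_TE^{\theta+1}$, and $Z=S_JW$ satisfies
\begin{multline*}
\partial_tZ+Q(U^\eps,Z)-\eps\A Z-F\\
=(1-S_J)\big(Q(U,W)-F\big)+Q(U,Z-W)+Q(U^\eps-U,Z)-\eps\A Z.
\end{multline*}
By \eqref{eq:prod}, the first two terms on the right tend to zero in $L^1_TE^\theta$ as $J\to\infty$. For fixed $J$, the last two do so as $\eps\to0$. Apply \eqref{eq:lin} to $W^\eps-Z$.
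\end{proof}

\section{Existence result: proof of Theorem~\ref{th:ex}}\label{sec:ex}

\begin{proposition}\label{prop:ex}
Let $\eps\in[0,1]$ and $U(0)\in X^0\times Y^0$, with $v(0)$ curl-free. Then \eqref{eq:sys} has a unique maximal solution which is continuous with values in $X^0\times Y^0$. The field $v$ is curl-free and $\|a\|_{L^2}$ is constant. The solution exists at least on $[0,c/|U(0)|]$, where it satisfies $|U(t)|\le C|U(0)|$, with $c,C$ independent of $\eps$. For every weight,
\begin{equation}\label{eq:tame}
\|U(t)\|_\omega\le C\|U(0)\|_\omega\exp\Big(C\int_0^t|U|\,d\tau\Big).
\end{equation}
If $U(0)\in E^\theta$ with $\theta\ge0$, then $U$ is continuous with values in $E^\theta$.
\end{proposition}

\subsection{Regularized system}
Consider
\[
\partial_tU^m+\tfrac12\Pi_mQ(U^m,U^m)=\eps\A U^m,\qquad U^m(0)=\Pi_mU(0).
\]
This is an ordinary differential equation on the space of pairs in $\Pi_mL^2$ with curl-free second component. It conserves $\|a^m\|_{L^2}$. It has the form \eqref{eq:para}, with $F=-\frac12\Pi_m\Rp(U^m,U^m)$. So Lemma~\ref{lem:en} and \eqref{eq:R} give \eqref{eq:tame} for $U^m$, uniformly in $m$ and $\eps$. With $\omega\equiv1$, a continuity argument shows that $U^m$ exists on $[0,T]$, $T=c/|U(0)|$, and that $|U^m|\le C|U(0)|$ there.

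\subsection{Convergence}
Choose $\eta$ as in \eqref{eq:eta}, with $\|U(0)\|_{\eta\omega^0}<\infty$. By \eqref{eq:tame}, $\|U^m\|_{\eta\omega^0}$ is bounded. By \eqref{eq:R} and \eqref{eq:T1}, $Q(U^m,U^m)$ is bounded in the norm with weight $2^{-j}\eta_j$. Hence
\[
F^m:=\tfrac12(1-\Pi_m)Q(U^m,U^m)\to0\quad\text{in }C_TE^{-1}.
\]
By \eqref{eq:diff}, $W=U^m-U^{m'}$ solves
\[
\partial_tW+\tfrac12Q(U^m+U^{m'},W)=\eps\A W+F^m-F^{m'}.
\]
Estimate \eqref{eq:lin} with $\theta=-1$ shows that $(U^m)$ is a Cauchy sequence in $C_TE^{-1}$, hence in $C_TE^0$. By \eqref{eq:prod}, its limit $U$ solves \eqref{eq:sys}. The same estimate gives uniqueness. The amplitude is bounded in $L^2$, hence in $H^1$, and $\partial_ta$ is bounded in $H^{-1}$. So $a\in C_TL^2$, and its $L^2$ norm is constant.

\subsection{End of the proof}
Iterating the construction gives the maximal solution. By Fatou's lemma, $\|U\|_\omega$ is locally bounded in time if it is finite initially. Lemma~\ref{lem:en} and \eqref{eq:R} then give \eqref{eq:tame} on the whole interval of existence. Continuity in $E^\theta$ follows from \eqref{eq:tame} with a weight $\eta\omega^\theta$. This proves Proposition~\ref{prop:ex}.

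Apply it with $U^\eps(0)=(a_0^\eps,\nabla\phi_0)$, and define $\phi^\eps$ by \eqref{eq:phi}. We have $a^\eps\in C_TH^1$, and $\partial_t\phi^\eps$, $\nabla\phi^\eps$, $\nabla^2\phi^\eps$ are bounded. This justifies the computation leading from \eqref{eq:gre} to \eqref{eq:H}. Since $X^0\subset H^{\gamma/2}\subset L^2\cap L^p$, Theorem~\ref{th:ex} follows.\qed

\section{Asymptotic expansion}\label{sec:exp}

\begin{proof}[Proof of Theorem~\ref{th:exp}]
It suffices to argue along a sequence $\eps\to0$. Let $U_0=(b_0,\nabla\varphi_0)$. It belongs to $C_TE^\theta$ by Proposition~\ref{prop:ex}.
\smallbreak

{\bf Existence up to time $T$.} The data converge in $E^\theta$, so they are bounded for some norm $\|\cdot\|_{\eta\omega^\theta}$. Let $I^\eps$ be the largest subinterval of $[0,T]$ containing $0$ on which $U^\eps$ exists and $|U^\eps|\le1+\sup_{[0,T]}|U_0|$. On $I^\eps$, \eqref{eq:tame} bounds $\|U^\eps\|_{\eta\omega^\theta}$ and $\|U_0\|_{\eta\omega^\theta}$. The difference $W=U^\eps-U_0$ solves
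\[
\partial_tW+\tfrac12Q(U^\eps+U_0,W)=\eps\A W+\eps\A U_0 .
\]
Since $\theta-2\ge\theta_*$, \eqref{eq:lin} gives $\|W\|_{\theta_*}=O(\eps)$ on $I^\eps$. Therefore $\|W\|_\theta\to0$ uniformly on $I^\eps$. By Proposition~\ref{prop:ex} and continuity, $I^\eps=[0,T]$ for small $\eps$, and $U^\eps\to U_0$ in $C_TE^\theta$.
\smallbreak

{\bf Correctors.} We construct $U_m=(b_m,w_m)\in C_TE^{\theta-2m}$ by induction on $m\le N$, so that
\begin{equation}\label{eq:Z}
Z_m^\eps:=\eps^{-m}(U^\eps-U_{<m})\to U_m\quad\text{in }C_TE^{\theta-2m},\qquad U_{<m}:=\sum_{i<m}\eps^iU_i .
\end{equation}
The case $m=0$ has just been proved. For $m\ge1$, set
\[
F_m^\eps=\A U_{m-1}-\frac12\sum_{\substack{i,k<m\\ i+k\ge m}}\eps^{i+k-m}Q(U_i,U_k).
\]
All the $U_i$ with $i<m$ belong to $C_TE^{\theta-2m+2}$. By \eqref{eq:prod}, $F_m^\eps\to F_m^0$ in $C_TE^{\theta-2m}$. As $\theta-2m\ge\theta_*$, we can define $U_m$ by
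\begin{equation}\label{eq:Um}
\partial_tU_m+Q(U_0,U_m)=F_m^0,\qquad U_m(0)=(a_m,0).
\end{equation}
The equations for $U_0,\dots,U_{m-1}$ and \eqref{eq:diff} give
\begin{equation}\label{eq:Zeq}
\partial_tZ_m^\eps+\tfrac12Q(U^\eps+U_{<m},Z_m^\eps)=\eps\A Z_m^\eps+F_m^\eps .
\end{equation}
The coefficient $\frac12(U^\eps+U_{<m})$ tends to $U_0$ in $C_TE^{\theta-2m+2}$, and $Z_m^\eps(0)\to(a_m,0)$. Proposition~\ref{prop:lin} yields \eqref{eq:Z}.
\smallbreak

{\bf The amplitude.} Let $m<N$, so that $\theta-2m\ge0$. We show by induction that the first component $c^\eps$ of $Z_m^\eps$ also converges in $C_TL^2$. It belongs to $C_TH^1$ and solves
\[
\partial_tc^\eps+\tilde v^\eps\cdot\nabla c^\eps+\tfrac12c^\eps\dv\tilde v^\eps=\tfrac{i\eps}2\Delta c^\eps+g^\eps ,
\]
where $\tilde v^\eps$ converges in $C_TW^{1,\infty}$. We have $g^\eps=0$ if $m=0$. Otherwise $g^\eps$ converges in $C_TL^2$, by \eqref{eq:Zeq}: the velocities converge in $C_TW^{1,\infty}$, the amplitudes of lower order converge in $C_TH^1$, and $b_{m-1}\in C_TH^2$.

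The $L^2$ estimate shows that $c^\eps$ is bounded in $L^2$, hence in $H^1$, and the same then holds for $b_m$. Subtract the equation for $b_m$, and take the scalar product with $c^\eps-b_m$. The Laplacian contributes $O(\eps)$, and we find $\frac d{dt}\|c^\eps-b_m\|_{L^2}^2=o(1)$. Together with \eqref{eq:Z}, this gives the expansion of $a^\eps$.
\smallbreak

{\bf The phase.} At high frequency, we use
\[
(1-S_0)(\phi^\eps-\phi_0)=(1-S_0)\Delta^{-1}\dv(v^\eps-\nabla\phi_0).
\]
By Bernstein's inequality,
\[
\|(1-S_0)\Delta^{-1}\dv w\|_{L^\infty}\le C\sum_{j\ge-1}4^{-j}\sv_j(W)\le C\|W\|_{\theta_*}.
\]
So \eqref{eq:Z} with $m=N$ gives an expansion of this part up to $o(\eps^N)$ in $C_TL^\infty$.

At low frequency, we claim that
\begin{equation}\label{eq:low}
\|S_0\Phi(U,W)\|_{L^\infty}\le C\|U\|_0\|W\|_{\theta_*}.
\end{equation}
For $S_5W$ in place of $W$, this follows from \eqref{eq:hardy}. A block $P_lW$ with $l\ge4$ interacts only with the $P_kU$ such that $|k-l|\le2$. Bernstein's inequality and \eqref{eq:hardy} bound this interaction by $C4^{-l}\big(\sv_k(U)\sv_l(W)+\sa_k(U)\sa_l(W)\big)$, and summation proves \eqref{eq:low}. Now insert
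\[
\Phi(U^\eps,U^\eps)=\Phi(U_{<N},U_{<N})+\eps^N\Phi(U^\eps+U_{<N},Z_N^\eps)
\]
into \eqref{eq:phi}. By \eqref{eq:low} and \eqref{eq:Z}, $S_0(\phi^\eps-\phi_0)$ also has an expansion up to $o(\eps^N)$ in $C_TL^\infty$. The sum of the two leading terms is $\varphi_0-\phi_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wkb}]
By Theorem~\ref{th:exp},
\[
e^{i(\phi^\eps-\varphi_0)/\eps}=e^{i\varphi_1}\exp\big(i\eps\varphi_2+\dots+i\eps^{N-1}\varphi_N\big)+o(\eps^{N-1})
\]
in $C_TL^\infty$. Expand the exponential, and multiply by the expansion of $a^\eps$.
\end{proof}

\section{Proof of Theorem~\ref{th:opt}}\label{sec:opt}

Assume (b). Then $H^s\subset X^0$, and Theorem~\ref{th:ex} gives a uniform time and the bound on $\nabla^2\phi^\eps$. The bound in $H^s$ follows from the conservation of the $L^2$ norm and from \eqref{eq:tame} with $\omega_j=2^{j(s-s_*)}$, in the $\ell^2$ version allowed by Remark~\ref{rem:l2}. So (a) holds.

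The converse rests on the next lemma. In this section, $U=(a,v)$ denotes the solution of \eqref{eq:sys} with $\eps=0$ and data $(a_0,0)$, where $a_0\in\mathcal S$. It is smooth by Proposition~\ref{prop:ex}. Along a trajectory of $v$, $a$ is multiplied by $\exp(-\frac12\int\dv v)$.

\begin{lemma}\label{lem:infl}
Suppose that \textup{(b)} fails. For all $\delta,T,M>0$, there exist $a_0\in\mathcal S$ with $\|a_0\|_{H^s}\le\delta$, a time $t_0<\min(T,T^*)$ and a point $x_0$, such that $a(t_0,x_0)\ne0$ and $|\nabla v(t_0,x_0)|>M$.
\end{lemma}

\subsection{Reduction to the limit system}
Suppose that (a) holds and (b) fails, and apply the lemma with the constants of (a). By uniqueness and Corollary~\ref{cor:wkb}, the decomposition in (a) satisfies, at time $t_0$,
\[
a^\eps=\beta_0e^{i\psi^\eps/\eps}+o(1)\quad\text{in }L^2,\qquad \psi^\eps=\varphi_0-\phi^\eps,\qquad |\beta_0|=|a|.
\]
Uniformly for $|h|\le1$, translation by $\eps h$ changes both $a^\eps$ and $\beta_0$ by $o(1)$ in $L^2$, since $s>0$. Moreover, $\psi^\eps(x+\eps h)-\psi^\eps(x)=\eps h\cdot\nabla\psi^\eps(x)+O(\eps^2)$. Hence
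\[
\sup_{|h|\le1}\int|\beta_0|^2\big|e^{ih\cdot\nabla\psi^\eps}-1\big|^2dx\to0 .
\]
Averaging in $h$ gives $\int|\beta_0|^2\min(1,|\nabla\psi^\eps|^2)\to0$. Along a subsequence, $\nabla\phi^\eps\to v$ almost everywhere on the open set $\{a\ne0\}$. So $|\nabla v(t_0,x_0)|\le M$, a contradiction. It remains to prove Lemma~\ref{lem:infl}.

\subsection{The case $s<s_*$}
Let $a_0$ be a Gaussian. Then $a$ never vanishes. Since $\partial_tv(0)=-\nabla V[a_0^2]$ is not constant, $\nabla v(t_0,x_0)\ne0$ for some $(t_0,x_0)$. Apply \eqref{eq:scal} with $\tau=\ell^{(s_*-s)/2}$, and let $\ell\to0$. The $H^s$ norm of the data and the time tend to zero, while the gradient tends to infinity.

\subsection{The case $s=s_*$, $\gamma\ge n-2$}
It is enough to find, for each $K\ge1$, a datum $a_0\ne0$ and a point $(t_0,x_0)$ where $a\ne0$, such that
\begin{equation}\label{eq:crit}
|\nabla v(t_0,x_0)|\ge K\|a_0\|_{\dot H^{s_*}},\qquad t_0\|a_0\|_{\dot H^{s_*}}\le1/K.
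\end{equation}
Indeed, apply \eqref{eq:scal} with $\tau=\sqrt K\|a_0\|_{\dot H^{s_*}}$, and with $\ell$ so small that the $L^2$ norm of the data becomes negligible. The new $H^{s_*}$ norm and the new time are $O(K^{-1/2})$, and the new gradient is at least $\sqrt K$.
\smallbreak

{\bf The case $\gamma=n-2$.} Take $f$ with $\hat f\in C_0^\infty(\R^n\setminus\{0\})$ and $f(0)=1$, and set $a_0(x)=L^{-1}\sum_{j=1}^Lf(2^jx)$. Then
\[
a_0(0)=1,\qquad |U(0)|\le C,\qquad \|a_0\|_{\dot H^{s_*}}\le CL^{-1/2}.
\]
On an interval $[0,c]$ independent of $L$, the solution exists and $\|\nabla v\|_{L^\infty}\le C$. Along the trajectory issued from the origin, $|a|$ is therefore bounded from below, and
\[
\frac d{dt}\dv v=-\operatorname{tr}\big((\nabla v)^2\big)+\kappa|a|^2 .
\]
Integrating over $[0,c]$, we see that $|\nabla v|\ge c'$ somewhere on this trajectory, with $c'>0$ independent of $L$. This gives \eqref{eq:crit} for large $L$.
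\smallbreak

{\bf The case $\gamma>n-2$.} Here $0<\nu<1$ and $\kappa>0$. We use the focusing of linear waves around the state $(1,0)$. The solution of
\begin{equation}\label{eq:wave}
\partial_tb+\tfrac12\dv w=0,\qquad \partial_tw+2\kappa\nabla|D|^{-\alpha}b=0,\qquad (b,w)(0)=(f,0),
\end{equation}
satisfies $\dv w(1)=2\sqrt\kappa\,|D|^\nu\sin(\sqrt\kappa|D|^\nu)f$. We have $s_*=n/2+\nu$, and
\[
\int_{|\xi|>1}\sin^2\big(\sqrt\kappa|\xi|^\nu\big)|\xi|^{-n}d\xi=\infty .
\]
So for any $L$, there is a real even $f\in C_0^\infty$ with $\|f\|_{H^{s_*}}\le1$ and $|\dv w(1,0)|\ge L$. Fix such an $f$, and for small $\sigma>0$ take
\[
a_0(x)=\exp\big(-\sigma^{2/\nu}|x|^2\big)+\sigma f(x).
\]
Then $a_0>0$, and $\|a_0\|_{\dot H^{s_*}}\le C\sigma$ with $C$ independent of $f$. Also $|U(0)|\le C_f\sigma$, so the solution exists on $[0,1]$ and $|U|=O(\sigma)$ there.

By uniqueness, $a$ is real and even, and $v$ is odd. Thus $v(t,0)=0$ and $a(t,0)=1+O(\sigma)$. The norm $|U|$ controls the Lipschitz seminorm of $v$ and the $C^\nu$ seminorm of $a$. For fixed $j$, it follows that
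\[
|S_jv|+|S_ja-1|=O\big(\sigma(1+|x|)\big).
\]
Write \eqref{eq:block} with $W=U$ and $F=-\frac12\Rp(U,U)$. By \eqref{eq:err} and \eqref{eq:R}, the right-hand sides are $O(\sigma^2)$ in $L^2$. The functions $\sigma^{-1}P_jU$ are bounded in $L^2$, and their initial values tend to $(P_jf,0)$. In \eqref{eq:block}, the Fourier multipliers act on functions with spectrum in a fixed annulus. Dividing by $\sigma$, we may therefore pass to the limit in $\mathcal S'$, uniformly in time. We find that $\sigma^{-1}P_jU\to P_j(b,w)$, where $(b,w)$ solves \eqref{eq:wave}.

The operators $\sum_{|j|\le J}P_j$ are uniformly bounded on $L^\infty$. Hence
\[
L\le\|\dv w(1)\|_{L^\infty}\le C\liminf_{\sigma\to0}\sigma^{-1}\|\nabla v(1)\|_{L^\infty}.
\]
As $a$ never vanishes, \eqref{eq:crit} holds with $t_0=1$, for $L$ large and then $\sigma$ small. This proves Lemma~\ref{lem:infl} and Theorem~\ref{th:opt}.\qed

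\section{Proof of Theorem~\ref{th:gev}}\label{sec:gev}

We now have $\kappa<0$, $0<\nu<1$ and $\alpha<2$. In particular, $|\xi|^{1-\alpha}\in L^2_{\rm loc}(\R^n)$.

\subsection{Existence and expansion}
For a radius $R\in[0,\varrho]$ and $s>n/2+1$, set
\[
\Lambda(\xi)=\jb\xi^se^{R\jb\xi^\nu},\qquad [f]_s=\|\Lambda(D)f\|_{L^2},\qquad [W]_s^2=[b]_s^2+[w]_{s+\alpha/2}^2 .
\]
We denote the associated real scalar products by $(\cdot,\cdot)_s$. Constants are uniform in $R$. Since $\jb{\xi+\zeta}^\nu\le\jb\xi^\nu+\jb\zeta^\nu$, we have
\begin{equation}\label{eq:gprod}
[fg]_{s'}\le C\big([f]_{s'}[g]_{s''}+[f]_{s''}[g]_{s'}\big),\qquad s'\ge0,\quad s''>n/2.
\end{equation}
Moreover,
\begin{multline*}
|\zeta|\,|\Lambda(\xi)-\Lambda(\zeta)|\le C\jb{\xi-\zeta}e^{R\jb{\xi-\zeta}^\nu}\jb\xi^{\nu/2}\jb\zeta^{\nu/2}\Lambda(\zeta)\\
+C\Lambda(\xi-\zeta)\jb\zeta e^{R\jb\zeta^\nu}.
\end{multline*}
Indeed, the first term suffices when $|\xi-\zeta|\le|\zeta|/2$, by the mean value theorem, and the second one suffices otherwise. Young's inequality and an integration by parts give
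\begin{equation}\label{eq:gtr}
|(v\cdot\nabla f,f)_s|\le C[v]_s[f]_{s+\nu/2}^2 .
\end{equation}
Since $1=\alpha/2+\nu$, \eqref{eq:gprod} gives for the coupling terms
\begin{align*}
[a\dv w]_{s-\nu/2}&\le C[a]_s[w]_{s+\alpha/2+\nu/2},\\
[\nabla|D|^{-\alpha}(\bar ab)]_{s+\alpha/2-\nu/2}&\le C\big([\bar ab]_{s+\nu/2}+\|\bar ab\|_{L^1}\big)\\
&\le C\big([a]_s[b]_{s+\nu/2}+[a]_{s+\nu/2}[b]_s\big).
\end{align*}
Combining these bounds with \eqref{eq:gtr}, and using \eqref{eq:gprod} for the remaining terms of $Q(U,W)$, we obtain
\begin{equation}\label{eq:gQ}
\begin{aligned}
|(Q(U,U),U)_s|&\le C[U]_s[U]^2_{s+\nu/2},\\
|(Q(U,W),W)_s|&\le C[U]_{s+1}[W]^2_{s+\nu/2}.
\end{aligned}
\end{equation}

Fix $s=n/2+2$, and let $M$ bound $[U^\eps(0)]_{s+1}$ for $R=\varrho/2$. Take $R(t)=\varrho/2-Kt$, with $K$ a large multiple of $M+1$, and let $T=\varrho/(4K)$. The time derivative of the radius adds $-K[W]^2_{s+\nu/2}$ to $\frac12\frac d{dt}[W]_s^2$, and $(\A W,W)_s=0$. So the first estimate in \eqref{eq:gQ}, at the level $s+1$, gives $[U^\eps]_{s+1}\le M$ on $[0,T]$. The second one shows that a solution of $\partial_tW+Q(U,W)=\eps\A W+F$ satisfies
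\begin{equation}\label{eq:glin}
\frac d{dt}[W]_s\le[F]_s\qquad\text{if }[U]_{s+1}\le M+1 .
\end{equation}
This remains true if $R(t)$ is decreased by a constant. Such a decrease absorbs any finite loss of derivatives.

These estimates hold for the systems truncated to $|\xi|\le m$. By \eqref{eq:glin}, the truncated solutions form a Cauchy sequence for any smaller radius. This gives existence for \eqref{eq:sys} and for the linear problems, hence the first part of (i).

For the expansion, let $d=\varrho/(8N+8)$. Solve \eqref{eq:Um} for $1\le m\le N$, with radius $R(t)-md$. Then apply \eqref{eq:glin} to $\eps Z_{N+1}^\eps$, using \eqref{eq:Zeq} and the radius $R(t)-(N+1)d$. The data are $o(1)$ and the source is $O(\eps)$. Hence $U^\eps=U_{<N+1}+o(\eps^N)$ in $C_TG^\nu_{\varrho/8}$. The phase is expanded by means of \eqref{eq:phi} and \eqref{eq:hardy}, and we conclude as for Corollary~\ref{cor:wkb}.

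\subsection{Passage to the limit system}
To prove (ii), suppose that $\delta,T,M$ exist. Consider admissible data such that $a_0$ never vanishes. Put
\[
\rho^\eps=|a^\eps|^2,\qquad v^\eps=\nabla\phi^\eps,\qquad J^\eps=\eps\Im(\bar u^\eps\nabla u^\eps)=\rho^\eps v^\eps+O(\eps).
\]
The local conservation laws of \eqref{eq:H} give
\[
\partial_t\rho^\eps+\dv J^\eps=0,\qquad
\partial_tJ^\eps+\dv(\rho^\eps v^\eps\otimes v^\eps)+\rho^\eps\nabla V[\rho^\eps]=O(\eps)
\]
in $H^{k-3}$. Along a subsequence, $\rho^\eps$ and $J^\eps$ converge locally uniformly on $[0,T]\times\R^n$, and $v^\eps$ converges weakly-$*$ in $L^\infty_TH^k$. The limits satisfy $\partial_t\rho+\dv(\rho v)=0$ with $v$ Lipschitz, so $\rho>0$ everywhere. Consequently $v^\eps$ converges locally uniformly. So does $\nabla V[\rho^\eps]$, since $\rho^\eps$ is bounded in $L^1\cap H^k$. We obtain a solution on $[0,T]$ of
\begin{equation}\label{eq:ER}
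\partial_t\rho+\dv(\rho v)=0,\qquad \partial_tv+v\cdot\nabla v+\nabla V[\rho]=0,
\end{equation}
with data $(|a_0|^2,\nabla\phi_0)$, such that
\begin{equation}\label{eq:bound}
\|\rho(t)\|_{L^1\cap H^k}+\|v(t)\|_{H^k}\le C(M).
\end{equation}

\subsection{A lower bound for the difference of two solutions}
We apply the logarithmic convexity method of Agmon and Nirenberg \cite{AN} to the modulated energy, which is used in \cite{Se} for upper bounds in the repulsive case. Let $(\rho,v)$ and $(\tilde\rho,\tilde v)$ satisfy \eqref{eq:ER}--\eqref{eq:bound}. Set
\begin{gather*}
q=\tilde\rho-\rho,\qquad w=\tilde v-v,\qquad \psi=|\kappa||D|^{-\alpha}q,\qquad h=\dv(\rho w),\\
\|f\|_*^2=|\kappa|\,\big\||D|^{-\alpha/2}f\big\|_{L^2}^2 .
\end{gather*}
Since $\kappa<0$, we have
\begin{gather*}
\partial_tq+\dv(q\tilde v)=-h,\qquad \partial_tw+v\cdot\nabla w+w\cdot\nabla\tilde v=\nabla\psi,\\
\partial_t\psi+\tilde v\cdot\nabla\psi=-|\kappa||D|^{-\alpha}h+e,
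\end{gather*}
where $e=|\kappa|\big(\tilde v\cdot\nabla|D|^{-\alpha}q-|D|^{-\alpha}\dv(q\tilde v)\big)$. For $0<\alpha<2$,
\[
|\xi|^{\alpha/2}|\zeta|^{\alpha/2}\,\big|\,\zeta|\zeta|^{-\alpha}-\xi|\xi|^{-\alpha}\big|\le C|\xi-\zeta| .
\]
This follows from the mean value theorem if $|\xi-\zeta|\le|\xi|/2$, and from $|\xi|,|\zeta|\le3|\xi-\zeta|$ otherwise. The Fourier transform of $\nabla\tilde v$ is integrable, so Young's inequality gives
\begin{equation}\label{eq:comm}
\Big|\int fe\Big|\le C\|f\|_*\|q\|_* .
\end{equation}
Define
\[
\mathcal E=\int\rho|w|^2+\|q\|_*^2,\qquad \mathcal G=\int\rho\,w\cdot\nabla\psi,\qquad \mathcal H=\int\rho|\nabla\psi|^2+\|h\|_*^2 .
\]
We also have $\mathcal G=-\int h\psi$. The Cauchy--Schwarz inequality, applied to both expressions, gives $2|\mathcal G|\le\sqrt{\mathcal E\mathcal H}$. The regularity \eqref{eq:bound} justifies the following computations, in which constants depend only on $M$ and $T$. First,
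\[
\frac d{dt}\int\rho|w|^2=2\mathcal G-2\int\rho\,w\cdot(w\cdot\nabla\tilde v),\qquad
\frac d{dt}\|q\|_*^2=2\mathcal G+\int qe .
\]
So $\mathcal E'=4\mathcal G+O(\mathcal E)$. Next,
\[
(\partial_t+v\cdot\nabla)\partial_i\psi=\partial_i\big(-|\kappa||D|^{-\alpha}h+e\big)-\partial_i\tilde v\cdot\nabla\psi-w\cdot\nabla\partial_i\psi ,
\]
and $\|\nabla^2\psi\|_{L^\infty}\le C$ since $k>n/2+2$. Together with the equation for $w$ and \eqref{eq:comm}, this yields
\[
\mathcal G'\ge\mathcal H-C\sqrt{\mathcal E\mathcal H}-C\mathcal E .
\]
While $\mathcal E>0$, put $\mathcal N=2\mathcal G/\mathcal E$ and $y=\sqrt{\mathcal H/\mathcal E}$, so that $y\ge|\mathcal N|$. Then $(\log\mathcal E)'=2\mathcal N+O(1)$, and
\[
\mathcal N'\ge2(y^2-\mathcal N^2)-Cy-C\ge2(y-|\mathcal N|)^2-Cy-C\ge-C'(1+|\mathcal N|).
\]
If $\mathcal N(0)$ is large enough, it follows that $\mathcal E>0$ and $\mathcal N\ge c\mathcal N(0)$ on $[0,T]$. Therefore
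\begin{equation}\label{eq:grow}
\mathcal E(T)\ge\mathcal E(0)\exp\big(c\mathcal N(0)-C\big).
\end{equation}

\subsection{End of the proof}
Let $a_0$ be a positive multiple of $e^{-|x|^2}$ with $\|a_0\|_{G^\mu_\varrho}\le\delta/2$, and let $\phi_0=0$. Choose $\mu'\in]\mu,\nu[$. For large $L$, put $\sigma=\exp(-L^{\mu'})$ and
\[
\tilde a_0=a_0\big(1+\sigma\cos(Lx_1)\big),\qquad \tilde\phi_0=\sigma L^{-1-\alpha/2}a_0\cos(Lx_1).
\]
Then $\tilde a_0>0$, and $(\tilde a_0,\nabla\tilde\phi_0)\to(a_0,0)$ in $G^\mu_\varrho$ as $L\to\infty$. So both data are admissible, and they generate two solutions of \eqref{eq:ER}--\eqref{eq:bound}. Let $e_1$ be the first basis vector. At $t=0$, with errors in $L^2$,
\begin{align*}
w&=-\sigma L^{-\alpha/2}\big(a_0\sin(Lx_1)e_1+o(1)\big),\\
\nabla\psi&=-2|\kappa|\sigma L^{1-\alpha}\big(a_0^2\sin(Lx_1)e_1+o(1)\big),
\end{align*}
and $\|q\|_*^2$ is comparable to $\sigma^2L^{-\alpha}$. Hence $\mathcal E(0)$ is comparable to $\sigma^2L^{-\alpha}$, and $\mathcal G(0)\ge c\sigma^2L^{1-3\alpha/2}$. It follows that $\mathcal N(0)\ge cL^\nu$, and \eqref{eq:grow} gives
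\[
\mathcal E(T)\ge cL^{-\alpha}\exp\big(cL^\nu-2L^{\mu'}\big)\to\infty\quad\text{as }L\to\infty.
\]
This contradicts \eqref{eq:bound}, and proves (ii).\qed

\end{document}
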